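\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Riem}{\mathcal{R}\mathrm{iem}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Thin ellipsoids and moduli spaces of psc-metrics]
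{Thin ellipsoids and the moduli space of\\ metrics of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Botvinnik, Hanke, Schick and Walsh proved that, in a stable range, the
rational homotopy classes of the observer moduli space of all metrics on a
sphere lift to the moduli space of metrics of positive scalar curvature. We give
a short proof. The classes are represented by $O(3)$-equivariant
diffeomorphisms, and once the sphere has been flattened to a thin ellipsoid, a
linear interpolation produces the lift. The only curvature computation is one
application of the Gauss equation.

We also recover, without surgery on metrics, their theorems on general manifolds
and on the quotient by the full diffeomorphism group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Do moduli spaces of metrics of positive scalar curvature (psc-metrics) have
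non-trivial higher homotopy groups? The first examples are due to Botvinnik,
Hanke, Schick and Walsh \cite{BHSW}. They take Hatcher's exotic sphere bundles,
which carry fiberwise Morse functions, and develop an equivariant family version
of the Gromov--Lawson construction \cite{GL} to carry psc-metrics across the
critical points.

Two other routes to their theorem on spheres have been found since, and both
lead to stronger conclusions. Botvinnik, Walsh and Wraith \cite{BWW} obtain
positive Ricci curvature on Hatcher's bundles from a family version of
Perelman's gluing theorem; see also \cite{RW}. Ebert and Randal-Williams
\cite[Theorem F]{ERW} remove the restriction on the degree, using cobordism
categories and Chernysh's parametrized surgery theorem.

All these proofs glue families of metrics. The aim of this paper is to show that
the original theorem on spheres needs neither gluing nor a handle decomposition.

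\subsection{Moduli spaces and orbit maps}
Let $M$ be a closed connected smooth manifold with base point $x_0$. We write
$\Riem^+(M)\subset\Riem(M)$ for the spaces of psc-metrics and of all metrics, and
$\Diff_{x_0}(M)$ for the group of diffeomorphisms fixing $x_0$ and every vector
in $T_{x_0}M$. All carry the $C^\infty$-topology. The quotients of the two spaces
by $\Diff(M)$ are denoted $\M^+(M)\subset\M(M)$. The quotients by
$\Diff_{x_0}(M)$ are the \emph{observer moduli spaces}, with inclusion
$\iota\colon\M^+_{x_0}(M)\to\M_{x_0}(M)$.

An isometry is determined by its $1$-jet at a point, so $\Diff_{x_0}(M)$ acts
freely. By Ebin's slice theorem \cite{Ebin}, $\Riem(M)\to\M_{x_0}(M)$ is a
principal bundle. Its total space is convex, so
$\M_{x_0}(M)\simeq B\Diff_{x_0}(M)$. Restricting the bundle to the psc-metrics
gives, for $h\in\Riem^+(M)$, an exact sequence
\begin{equation}\label{eq:exact}
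\pi_k(\M^+_{x_0}(M),[h])\xrightarrow{\ \iota_*\ }\pi_k\M_{x_0}(M)
\longrightarrow\pi_{k-1}(\Riem^+(M),h).
\end{equation}
The middle group is $\pi_{k-1}\Diff_{x_0}(M)$, and the second arrow is induced by
the orbit map $\psi\mapsto\psi^*h$. Thus the class of a family $\psi_z$,
$z\in S^{k-1}$, lifts if and only if $z\mapsto\psi_z^*h$ is freely null-homotopic
in $\Riem^+(M)$.

\subsection{The results}
The phrase ``for $k\ll n$'' means ``for all $n$ above a bound that depends only
on $k$''. Let $\Diff_\p(D^n)$ be the group of diffeomorphisms of the disk that
are the identity near the boundary. For any disk in $S^n\setminus\{x_0\}$,
extension by the identity is a homotopy equivalence
$\Diff_\p(D^n)\to\Diff_{x_0}(S^n)$. So the classes to be lifted are described by
the following result.

\begin{theorem}[Farrell and Hsiang \cite{FH}]\label{thm:FH}
For $0<k\ll n$, the group $\pi_{k-1}\Diff_\p(D^n)\otimes\Q$ is isomorphic to $\Q$
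if $n$ is odd and $4$ divides $k$, and vanishes otherwise.
\end{theorem}

We prove the main theorem of \cite{BHSW} and its two companions.

\begin{theorem}\label{thm:sphere}
For $0<k\ll n$, the map
\[
\iota_*\otimes\Q\colon\pi_k\M^+_{x_0}(S^n)\otimes\Q\longrightarrow
\pi_k\M_{x_0}(S^n)\otimes\Q
\]
is onto. Hence $\pi_{4q}\M^+_{x_0}(S^n)\ne0$ if $n$ is odd and $0<4q\ll n$.
\end{theorem}

\begin{theorem}\label{thm:general}
Let $h$ be a psc-metric on a closed connected manifold $M$ of odd dimension $n$.
Then $\pi_{4q}(\M^+_{x_0}(M),[h])\ne0$ for $0<4q\ll n$.
\end{theorem}

\begin{theorem}\label{thm:full}
For every $d>0$ there is a closed manifold $M$ with a psc-metric $h$ such that
$\pi_{4q}(\M^+(M),[h])\neq0$ for $0<q\le d$.
\end{theorem}

The proof of Theorem \ref{thm:sphere} takes up Sections \ref{sec:shrink} and
\ref{sec:sphere}. It rests on one observation: the stabilization map for
concordances is a rotation, so stabilizing three times creates an
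$O(3)$-symmetry. Besides Theorem \ref{thm:FH} we quote only Igusa's stability
theorem. The latter is a statement about diffeomorphisms alone, and the stable
range in Theorem \ref{thm:FH} already depends on it.

Creating positive scalar curvature by shrinking the orbits of a non-abelian group
is an idea of Lawson and Yau \cite{LY}. Our estimate is a variant of the familiar
one for thin tubes in codimension three \cite{GL,Carr}. Diffeomorphisms of an
orbit space were used by Wiemeler \cite{W1} to study moduli spaces of
torus-invariant psc-metrics. The contribution here is to combine the shrinking
with concordance stabilization.

In Section \ref{sec:general} we move the construction into an arbitrary manifold.
As in \cite{BHSW}, the resulting classes are detected by higher torsion. In
Section \ref{sec:full} we follow the reduction in \cite{BHSW} of Theorem
\ref{thm:full} to the existence of psc-manifolds with little symmetry, and we give
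a simpler example of such manifolds.

\section{The shrinking method in families}\label{sec:shrink}

\subsection{Thin hypersurfaces}
Let $(W,g)$ be a compact Riemannian manifold. Let $f\colon W\to[0,\infty)$ be
smooth, with $f^{-1}(0)=\p W$ and $df\neq0$ along $\p W$. For $0<\eps\le1$,
\[
\Sigma_\eps=\{(x,y)\in W\times\R^3:\ |y|^2=\eps^2f(x)\}
\]
is a closed smooth hypersurface. We give it the metric induced by $g+|dy|^2$.

\begin{lemma}\label{lem:thin}
There is an $\eps_0>0$ such that $\Sigma_\eps$ has positive scalar curvature for
$\eps\le\eps_0$. One $\eps_0$ serves for a compact family of pairs $(g,f)$.
\end{lemma}

\begin{proof}
Below, $C$ denotes positive constants that are independent of $\eps$ and uniform
in the family. The hypersurface is the zero set of
$\Phi=\frac12(|y|^2-\eps^2f)$, and on it
\[
0<|\nabla\Phi|^2=\eps^2f+\tfrac14\eps^4|df|^2\le C\eps^2 .
\]
Its second fundamental form on a tangent space $T$ is
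\[
A=|\nabla\Phi|^{-1}\bigl(|dy|^2-\tfrac12\eps^2\nabla^2f\bigr)\big|_T .
\]
For a quadratic form $S$ on $T$ with eigenvalues $\lambda_i$, put
$P(S)=(\tr S)^2-|S|^2=\sum_{i\ne j}\lambda_i\lambda_j$. The eigenvalues of
$|dy|^2$ on $T$ lie in $[0,1]$. At least two of them equal $1$, because the
hyperplane $T$ meets $0\times\R^3$ in dimension at least two. So
$P(|dy|^2|_T)\ge2$, and $P(A)\ge|\nabla\Phi|^{-2}(2-C\eps^2)$. With $\nu$ the unit
normal, the Gauss equation gives, for small $\eps$,
\[
\scal_{\Sigma_\eps}=\scal_{W\times\R^3}-2\Ric_{W\times\R^3}(\nu,\nu)+P(A)
\ge-C+\frac{1}{C\eps^2}>0.\qedhere
\]
\end{proof}

\subsection{Families of spun diffeomorphisms}
Let $n\ge3$. We write the points of $S^n\subset\R^{n-2}\times\R^3$ as $(x,y)$, so
that $x$ ranges over the unit disk $D=D^{n-2}$. Put
\[
\gamma_\eps=(|dx|^2+\eps^2|dy|^2)|_{S^n}.
\]
This is the metric of an ellipsoid, so it is positively curved for every
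$\eps>0$. The round metric is $\gamma_1$.

\begin{definition}
A family of diffeomorphisms $\psi_z$ of $S^n$, indexed by a compact space $Z$, is
\emph{spun} if
\[
\psi_z(x,y)=(b_z(x),\,a_z(x)\,y),
\]
where $b_z\in\Diff(D)$ and $a_z\in C^\infty(D,(0,\infty))$ depend continuously on
$z$.
\end{definition}

\begin{proposition}\label{prop:null}
For a spun family, the map $Z\to\Riem^+(S^n)$, $z\mapsto\psi_z^*\gamma_1$, is
null-homotopic.
\end{proposition}

\begin{proof}
Given a metric $g$ and a smooth positive function $a$ on $D$, let
$\gamma_\eps(g,a)$ be the metric on $S^n$ induced by the embedding
\[
S^n\to(D,g)\times\R^3,\qquad(x,y)\mapsto(x,\eps a(x)y).
\]
The image is $\Sigma_\eps$ for $f=a^2(1-|x|^2)$. Directly from the definitions,
\[
\gamma_\eps=\gamma_\eps(|dx|^2,1),\qquad
\psi_z^*\gamma_\eps=\gamma_\eps(b_z^*|dx|^2,a_z).
\]
The pairs
\[
(g_{z,t},a_{z,t})=(1-t)\,(b_z^*|dx|^2,a_z)+t\,(|dx|^2,1),
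\qquad z\in Z,\ t\in[0,1],
\]
form a compact family. By Lemma \ref{lem:thin} there is an $\eps_0$ such that
all $\gamma_{\eps_0}(g_{z,t},a_{z,t})$ are psc-metrics. First follow
$\psi_z^*\gamma_\eps$ as $\eps$ decreases from $1$ to $\eps_0$. Then follow
$\gamma_{\eps_0}(g_{z,t},a_{z,t})$ as $t$ increases from $0$ to $1$. This homotopy
ends at the constant map with value $\gamma_{\eps_0}$.
\end{proof}

\section{Metrics of positive scalar curvature for the Farrell--Hsiang classes}

\subsection{The sphere}\label{sec:sphere}
Let $J=[-1,1]$. The concordance group $C(J^m)$ consists of the diffeomorphisms
$\phi=(\phi_1,\phi_2)$ of $J^m\times[0,1]$ that are the identity near
$\p J^m\times[0,1]\cup J^m\times\{1\}$ and satisfy $\phi(\xi,r)=(\phi_1(\xi,0),r)$
for $r$ near $0$. As usual, in a compact family these neighborhoods may be taken
independent of the parameter. We extend $\phi$ by the identity to
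$\R^m\times[0,\infty)$. Restriction to $r=0$ gives the standard fiber sequence
\begin{equation}\label{eq:conc}
\Diff_\p(J^{m+1})\longrightarrow C(J^m)\xrightarrow{\ \res\ }\Diff_\p(J^m).
\end{equation}
The stabilization map $\sigma\colon C(J^m)\to C(J^{m+1})$ is defined by
\begin{equation}\label{eq:spin}
(\sigma\phi)(\xi,r\theta)=\bigl(\phi_1(\xi,r),\,\phi_2(\xi,r)\,\theta\bigr),
\end{equation}
where $\theta$ is a unit vector in $\R\times[0,\infty)$. This is the usual
formula, see \cite[Section 2.2]{GKK}, with the interval $[0,1]$ reversed.

\begin{theorem}[{Igusa \cite[p.~6]{Igusa-stab}}]\label{thm:Igusa}
If $m\ge\max(2j+7,3j+4)$, then $\sigma$ is $j$-connected. In particular it is
onto on $\pi_j$.
\end{theorem}

As base point of $S^n$ we take $p=(e,0)$, where $e\in\p D$ is the last basis
vector of $\R^{n-2}$.

\begin{lemma}\label{lem:spun}
Let $n$ be odd and $0<4q\ll n$. Some element of infinite order in
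$\pi_{4q-1}\Diff_p(S^n)$ is represented by a spun family with $b_z=\id$ and
$a_z=1$ on a fixed neighborhood of $e$.
\end{lemma}

\begin{proof}
Put $j=4q-1$. By Theorem \ref{thm:FH}, $\pi_j\Diff_\p(J^n)$ has an element of
infinite order, while $\pi_{j-1}\Diff_\p(J^{n+1})$ is torsion. By
\eqref{eq:conc}, a non-zero multiple of this element comes from $\pi_jC(J^n)$, and
hence, by Theorem \ref{thm:Igusa}, from $\pi_jC(J^{n-3})$. It is therefore
represented by diffeomorphisms $\psi=\res\sigma^3\phi$ with $\phi\in C(J^{n-3})$;
we suppress the parameter $z\in S^j$. Substituting \eqref{eq:spin} into itself
shows that $\sigma^3\phi$ is given by the same formula, with $\theta$ a unit
vector in $\R^3\times[0,\infty)$. Thus
\[
\psi(\xi,r\theta)=(\phi_1(\xi,r),\phi_2(\xi,r)\theta),
\qquad\xi\in\R^{n-3},\ \theta\in S^2 .
\]

It remains to read this on the sphere. Stereographic projection identifies
$(\xi,r\theta)\in\R^n$ with the point $(x,y)\in S^n\setminus\{p\}$ given by
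\[
x=(c\,\xi,1-c),\qquad y=c\,r\theta,\qquad c=\frac{2}{1+|\xi|^2+r^2}.
\]
Here $c=1-\langle x,e\rangle$ and $r^2=(1-|x|^2)/c^2$, so $(\xi,r^2)$ is a smooth
chart $D\setminus\{e\}\to\R^{n-3}\times[0,\infty)$. Since $\phi$ is a product
near $r=0$, it defines a diffeomorphism $b$ in this chart as well, and $\phi_2/r$
is a smooth positive function there. Hence $\psi(x,y)=(b(x),a(x)y)$ with
$a=\frac{c\circ b}{c}\cdot\frac{\phi_2}{r}$. As $\phi$ is supported in
$J^{n-3}\times[0,1]$, we have $b=\id$ and $a=1$ near $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
By Theorem \ref{thm:FH} the target is zero unless $n$ is odd and $k=4q$. In that
case it is spanned by the class of Lemma \ref{lem:spun}. By Proposition
\ref{prop:null} and \eqref{eq:exact}, this class lifts to
$\pi_k(\M^+_{x_0}(S^n),[\gamma_1])$.
\end{proof}

The same holds at every other base point; see Remark \ref{rem:base}.

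\subsection{General manifolds}\label{sec:general}
We now copy the null-homotopy into a round region of $M$. This takes two
elementary lemmas, neither of which is new in substance. The first is an instance
of Gromov's local flexibility, see \cite{BH}. The second uses the bubbles
familiar from the Yamabe problem; compare \cite{Kob}.

\begin{lemma}\label{lem:jet}
Let $g_0,g_1$ be psc-metrics on a neighborhood $U$ of $0\in\R^n$ with the same
$1$-jet at $0$. There is a smooth $\chi\colon U\to[0,1]$ with compact support,
equal to $1$ near $0$, such that $g_0+t\chi(g_1-g_0)$ is a psc-metric for all
$t\in[0,1]$. One $\chi$ serves for a compact family of such pairs.
\end{lemma}

\begin{proof}
Fix a smooth $\beta\colon\R\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on
$[2,\infty)$. For small $\delta>0$ put $\chi(v)=\beta(\log|v|/\log\delta)$. This
function is supported in $|v|\le\delta$, and
$|v||\p\chi|+|v|^2|\p^2\chi|=O(1/|\log\delta|)$. Moreover $g_1-g_0=O(|v|^2)$ and
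$\p(g_1-g_0)=O(|v|)$. So for $|v|\le\delta$ and $s=t\chi(v)$, the $2$-jet of
$g_0+t\chi(g_1-g_0)$ at $v$ differs from the $2$-jet of $(1-s)g_0+sg_1$ at $0$ by
an error that tends uniformly to zero with $\delta$. For a fixed $1$-jet, scalar
curvature is affine in the second derivatives. The latter jet therefore has
scalar curvature $(1-s)\scal_{g_0}(0)+s\scal_{g_1}(0)$, which has a positive lower
bound.
\end{proof}

Let $K_R\subset S^n\setminus\{p\}$ be the disk that corresponds to the closed ball
of radius $R$ about $0$ under stereographic projection.

\begin{lemma}\label{lem:bubble}
Let $n=\dim M\ge3$ and $R>0$. Every $h\in\Riem^+(M)$ can be joined in
$\Riem^+(M)$ to a metric $h'$ for which $M\setminus\{x_0\}$ contains an isometric
copy of $(K_R,\gamma_1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:jet} to $h$ and $\gamma_1$, both written in normal
coordinates. We may then assume that $h$ is round on a small ball missing $x_0$.
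In stereographic coordinates $|v|<3\rho$ on this ball, $h=u_1^{4/(n-2)}|dv|^2$,
where
\[
u_\lambda(v)=\Bigl(\frac{2\lambda}{\lambda^2+|v|^2}\Bigr)^{\frac{n-2}{2}}
=\lambda^{-\frac{n-2}{2}}u_1(v/\lambda).
\]
For $u>0$, the metric $u^{4/(n-2)}|dv|^2$ has positive scalar curvature exactly
when $\Delta u=\sum_i\p_i^2u<0$. This condition is convex, and it holds for every
$u_\lambda$. Choose a smooth $\kappa\colon\R^n\to[0,1]$ that is $1$ for $|v|\le1$
and $0$ for $|v|\ge2$. For $2R\lambda<\rho$ put
\[
u=\bigl(1-\kappa(v/(R\lambda))\bigr)\,u_1+\kappa(v/\rho)\,u_\lambda>0 .
\]
For small $\lambda$ we have $\Delta u<0$, as we check region by region.
\begin{itemize}
\item On $R\lambda\le|v|\le2R\lambda$, the first summand has Laplacian
$O(\lambda^{-2})$. The second has Laplacian at most $-c\lambda^{-(n+2)/2}$ for
some $c>0$, and $(n+2)/2>2$.
\item On $\rho\le|v|\le2\rho$, we have $u\to u_1$ in $C^2$ as $\lambda\to0$.
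\item Elsewhere $u$ is one of $u_\lambda$, $u_1+u_\lambda$ and $u_1$.
\end{itemize}
The segment from $u_1$ to $u$ is constant for $|v|\ge2\rho$, so it defines a path
in $\Riem^+(M)$. At its end, $v\mapsto v/\lambda$ maps the ball $|v|\le R\lambda$
isometrically onto $K_R$.
\end{proof}

\begin{proposition}\label{prop:general}
Let $\psi_z$ be the family of Lemma \ref{lem:spun}, let $\dim M=n$, and let
$h\in\Riem^+(M)$. There are a disk $K_R$, whose interior contains the supports of
all $\psi_z$, and an embedding $K_R\subset M\setminus\{x_0\}$ with the following
property. If $\psi_z$ is extended to $M$ by the identity, then
$z\mapsto\psi_z^*h$ is null-homotopic in $\Riem^+(M)$.
\end{proposition}

\begin{proof}
On a small neighborhood $U$ of $p$, each metric in the homotopy of Proposition
\ref{prop:null} equals $\gamma_\eps$, where $\eps\in[\eps_0,1]$ is the current
value of that parameter. Use $(x',y)$ as coordinates on $U$, where $x'$ is $x$
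without its last entry. Then
\[
\gamma_\eps=|dx'|^2+\eps^2|dy|^2+O(|x'|^2+|y|^2).
\]
Choose a vector field with compact support in $U$ that equals
$\sum_iy_i\p_{y_i}$ near $p$, and let $\Theta_\eps$ be its flow at time
$\log(1/\eps)$. Near $p$ we have $\Theta_\eps(x',y)=(x',y/\eps)$, so
$\Theta_\eps^*\gamma_\eps$ and $\gamma_1$ have the same $1$-jet at $p$. Take $\chi$
from Lemma \ref{lem:jet} for these pairs. Throughout the homotopy, replace
$\gamma_\eps|_U$ by $(1-\chi)\Theta_\eps^*\gamma_\eps+\chi\gamma_1$. This changes
nothing for $\eps=1$, and it does not involve $z$. We obtain a null-homotopy of
$z\mapsto\psi_z^*\gamma_1$ through psc-metrics that equal $\gamma_1$ on a fixed
neighborhood of $p$.

Take $R$ so large that the interior of $K_R$ contains the complement of this
neighborhood and the supports of the $\psi_z$. Let $h'$ be as in Lemma
\ref{lem:bubble}. Then $z\mapsto\psi_z^*h$ is homotopic to $z\mapsto\psi_z^*h'$. A
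null-homotopy of the latter map is given by the metrics just constructed on $K_R$,
and by $h'$ on the rest of $M$.
\end{proof}

\begin{remark}\label{rem:base}
For $M=S^n$, the extended family again spans $\pi_{4q}\M_{x_0}(S^n)\otimes\Q$.
Hence Theorem \ref{thm:sphere} holds at every base point $[h]$.
\end{remark}

Let $\Tor(M)\subset\Diff(M)$ be the subgroup acting trivially on $H_*(M;\Z)$. We
quote the following property of higher torsion. It goes back to Igusa
\cite{Igusa-book,Igusa-ax}, and is proved in this form in
\cite[Section 2]{Ebert}.

\begin{theorem}\label{thm:torsion}
For $q>0$ there is a characteristic class $\tau\in H^{4q}(B;\Q)$ of smooth bundles
over $B$ with closed fiber $M$ and trivial monodromy on $H_*(M;\Z)$, with the
following property. If $n=\dim M$ is odd, $4q\ll n$, and $D^n\subset M$ is any
disk, then the composition
\[
\pi_{4q}B\Diff_\p(D^n)\otimes\Q\longrightarrow\pi_{4q}B\Tor(M)\otimes\Q
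\xrightarrow{\ \tau\ }\Q
\]
is an isomorphism.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The extended family of Proposition \ref{prop:general} defines a class
$\alpha\in\pi_{4q}\M_{x_0}(M)$. By \eqref{eq:exact}, it has a lift
$\alpha^+\in\pi_{4q}(\M^+_{x_0}(M),[h])$. The family has infinite order in
$\pi_{4q-1}\Diff_\p(K_R)$, so $\tau$ does not vanish on the image of $\alpha$ in
$\pi_{4q}B\Diff(M)=\pi_{4q}B\Tor(M)$. Hence $\alpha^+\ne0$.
\end{proof}

\section{The quotient by the full diffeomorphism group}\label{sec:full}

We show that $\alpha^+$ survives in $\M^+(M)$ for the following manifolds.

\begin{lemma}\label{lem:manifold}
In each odd dimension $n\ge9$ there is a closed connected orientable manifold $M$
such that
\begin{enumerate}
\item $M$ admits a psc-metric;
\item every Betti number of $M$ is at most $1$;
\item $M$ has no non-trivial smooth circle action.
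\end{enumerate}
\end{lemma}

We postpone the construction and first deduce the theorem, along the lines of
\cite[Section 4]{BHSW}.

\begin{proof}[Proof of Theorem \ref{thm:full}]
Take $M$ as in Lemma \ref{lem:manifold}, with $n$ so large that the preceding
proof applies to all $q\le d$. By (2), the automorphism group of each $H_i(M;\Z)$
is finite. So $B\Tor(M)\to B\Diff(M)$ is a finite regular covering. Its deck
transformations preserve the universal $M$-bundle up to isomorphism, and so they
fix $\tau$. By transfer, $\tau$ comes from $H^{4q}(B\Diff(M);\Q)$. Thus the image
$\bar\alpha\in\pi_{4q}B\Diff(M)$ of $\alpha$ is detected by rational cohomology.

Now consider the projection
\[
\mu\colon B\Diff(M)\simeq\Riem(M)\times_{\Diff(M)}E\Diff(M)\longrightarrow\M(M).
\]
For $E\Diff(M)$ we take the space of embeddings of $M$ into Hilbert space. The
source is then locally contractible and metrizable, so sheaf cohomology agrees
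with singular cohomology on its open subsets. Each isometry group $\Isom(g)$ is a
compact Lie group, and is finite by (3). By the slice theorem \cite{Ebin,Bourg},
$[g]\in\M(M)$ has a basis of neighborhoods $S/\Isom(g)$, where $S$ is an invariant
convex open set in a linear representation. Their preimages are homotopy
equivalent to $B\Isom(g)$, which is rationally acyclic. By the Leray spectral
sequence \cite[IV.6]{Bredon-sheaf}, $\mu$ induces an isomorphism in sheaf
cohomology with coefficients in $\Q$.

This cohomology is homotopy invariant \cite[II.11.12]{Bredon-sheaf}, so
$\mu_*\bar\alpha\neq0$. But $\mu_*\bar\alpha$ is the image of $\alpha^+$ under
$\M^+_{x_0}(M)\to\M^+(M)\to\M(M)$. Therefore $\alpha^+$ has non-zero image in
$\pi_{4q}(\M^+(M),[h])$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:manifold}]
There is a closed smooth aspherical $4$-manifold $X$ with the integral homology of
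$S^4$ \cite{RT}. As $n-6\ge3$ is odd, there is also a closed flat manifold $Y$ of
dimension $n-6$ with the rational homology of $S^{n-6}$ \cite{Sz}. Let $N\to X$ be
the pull-back of the twistor bundle $S^2\to\CP^3\to S^4$ along a smooth map
$X\to S^4$ of degree one, and put
\[
M=N\times Y .
\]
This is an $S^2$-bundle over $X\times Y$ with structure group $SO(3)$. A connection
metric with small round fibers proves (1); see \cite[9.70]{Besse}. By the Gysin
sequence, $N\to\CP^3$ induces an isomorphism in integral cohomology. So $M$ has the
Betti numbers of $\CP^3\times S^{n-6}$, which proves (2). It also follows that a
generator $\omega$ of $H^4(X;\Z)$ becomes a square in $H^*(N;\Z)$.

The group $\Gamma=\pi_1M=\pi_1X\times\pi_1Y$ has trivial center. For $\pi_1X$ this
is Gottlieb's theorem \cite{Got} on finite aspherical complexes with non-zero Euler
characteristic. A non-trivial central element of $\pi_1Y$ would be a translation
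fixed by the holonomy, which contradicts $b_1(Y)=0$.

Suppose that $S^1$ acts non-trivially on $M$. All components of the fixed set $F$
have dimension less than $n$. Lift the flow to the universal cover
$\widetilde M\simeq S^2$. After one period it gives a central deck transformation,
which must be the identity. So $S^1$ acts on $\widetilde M$. Choose an odd prime
$\ell$ that divides the order of no finite isotropy group in $M$. The fixed set of
$\Z/\ell\subset S^1$ in $\widetilde M$ is then the preimage $\widetilde F$ of $F$.
From now on, cohomology has coefficients in $\Z/\ell$.

Smith's theorem \cite[III.7]{Bredon-groups} says that the fixed set of $\Z/\ell$ on
a finite-dimensional mod $\ell$ cohomology $m$-sphere is a mod $\ell$ cohomology
$r$-sphere, where $-1\le r\le m$ and $m-r$ is even. So $\widetilde F$ has the
cohomology of $S^2$ or of $S^0$. A subgroup $\Gamma'\subset\Gamma$ of finite index
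determines a cover $B'$ of $X\times Y$, which is a closed orientable aspherical
$(n-2)$-manifold, and a homotopy fibration
\[
\widetilde F\longrightarrow\widetilde F/\Gamma'\longrightarrow B'.
\]

In the case of $S^2$, choose $\Gamma'$ to act trivially on $H^2(\widetilde F)$. The
Serre spectral sequence gives $H^n(\widetilde F/\Gamma')\cong H^{n-2}(B')\neq0$,
contrary to $\dim F<n$.

In the case of $S^0$, the set $\widetilde F$ has two acyclic components. Let
$\Gamma'$ be the stabilizer of one of them, $\widetilde F_0$. It has index at most
two, so it contains the perfect group $\pi_1X$. Hence $B'=X\times Y'$ for a cover
$Y'$ of $Y$. The composition
\[
\widetilde F_0/\Gamma'\subset N\times Y'\longrightarrow X\times Y'
\]
has acyclic homotopy fiber, so it induces an isomorphism of cohomology rings. As
$\omega$ is a square on $N\times Y'$, it is a square on $\widetilde F_0/\Gamma'$,
hence on $X\times Y'$, and by restriction on $X$. This is impossible, since
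$H^2(X)=0$ and $\omega\not\equiv0$ mod $\ell$. We have proved (3).
\end{proof}

\begin{remark}
In \cite{BHSW}, circle actions are excluded by a vanishing theorem for higher
$\hat A$-genera of non-spin manifolds with finite $\pi_2$ and $\pi_4$. Wiemeler
\cite{W2} has since found gaps in the published proof of the corresponding
statement for the ordinary $\hat A$-genus. The example above uses neither
statement.
\end{remark}

\end{document}
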